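# Borromean bosons in two dimensions without an outer barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three particles may be bound although no two of them are. For identical bosons in two dimensions, such Borromean states have been found only for pair potentials with a repulsive barrier outside the attractive pocket, and it has remained open whether the barrier is necessary. We prove that it is not. Hard disks with a sufficiently narrow attractive well of any shape form a trimer before they form a dimer. The same holds for square-core, Morse and Mie potentials. For these, the Borromean window stays open as the well narrows, and the number of Borromean states grows without bound. We also prove a complementary result: with a monotone core, the two- and three-body thresholds coincide whenever the attraction at threshold is bounded by $20\hbar^2/(mr^2)$. This covers the Lennard-Jones potential and all square wells whose outer radius is at least $3/2$ of the core radius. All derivations are analytical.

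**Keywords:** few-body physics, low-dimensional systems, Borromean binding, finite-range interactions

## 1. Introduction and Motivation

Low-dimensional Bose gases are usually modelled with zero-range interactions. In these models every attraction binds a pair, so the dimer is the first building block of larger structures. A finite range opens another possibility, a Borromean trimer, which exists without any dimer. It is therefore important to know which potentials allow for such states.

In their review of few-body Bose gases, Mistakidis et al. (2022, Secs. 5.3 and 10) note that low-dimensional Borromean systems have been seen only for interactions with a repulsive barrier. Neutral atoms interact through a repulsive core and an attractive well, with no barrier outside, and would thus seem to be excluded. Here we show that the absence of a barrier does not exclude Borromean binding in the plane. We also identify a class of barrier-free potentials for which the exclusion does hold.

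### 1.1 Outline

Section 2 introduces the model and reduces the three-body problem to an effective attraction that depends on the shape of the triangle. Section 3 treats the simplest example, hard disks with a narrow well, with explicit constants (Theorem 1). Section 4 extends the mechanism to general cores, to three dimensions and to tight traps (Theorems 2 and 3). Section 5 proves that wide wells have no Borromean trimers (Theorem 4).

For the standard square core of radius $R_s$ and square well of outer radius $R_l$ in the plane, the results read as follows.

| Potential | Borromean trimer |
|---|---|
| $R_l/R_s\ge 3/2$, any core height | none at any coupling |
| $1<R_l/R_s\le 1+10^{-9}$, hard core | exists |
| $R_l/R_s\to1$, any fixed ratio of core height to well depth | arbitrarily many exist |

### 1.2 Earlier work

Cabral and Bruch (1979) found numerically that the dimer and trimer thresholds coincide for the planar Lennard-Jones potential. Further evidence for core-plus-well potentials came from Tjon (1980), Nielsen et al. (1997, 1999) and Blume (2005). Nielsen et al. obtained Borromean binding with an outer barrier and concluded that it does not occur for potentials with repulsive cores.

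The closest work is that of Volosniev et al. (2013). Their extensive numerical search found no barrier-free example, and they pointed out that they could not exclude one rigorously. They singled out square wells with $R_l\approx2R_s$ as the most promising candidates. Theorem 1 settles the existence question, and Theorem 4 rules out these candidates. Borromean states of planar fermions (Volosniev et al., 2014) and of one-dimensional mixtures (Schnurrenberger et al., 2024) are known, but concern other systems.

In three dimensions Borromean binding is common (Richard and Fleck, 1994), and clusters can be bound even at positive scattering length (Baumgartner, 1997). Moszkowski et al. (2000) argued that the ratio of the three- and two-body critical couplings tends to one for a Morse potential with a wide core. Theorem 3 shows that it does not.

Our starting point is the known fact that a Jastrow function solves a Hamiltonian with an additional three-body force (Kane et al., 1991; Beau and del Campo, 2021). We combine it with logarithmic trial functions of the type familiar from weak binding in the plane (see Simon, 1976). For the lower bound we use the vector-field method for Hardy inequalities (see Hoffmann-Ostenhof et al., 2008).

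## 2. Two and three particles at threshold

### 2.1 The model

We set $\hbar=m=1$ and consider identical bosons in dimension $d=2$ or $3$,

$$
H_N=-\frac12\sum_{i=1}^N\Delta_i+\sum_{i<j}V(r_{ij}),\qquad V=gv,\quad g>0, \tag{1}
$$

with the center of mass removed. The bottom of the spectrum is $E_N$, and $g_N$ is the coupling above which $E_N<0$. We write $v_-=\max(-v,0)$.

We call $v$ *barrier-free* if there are radii $0\le\sigma\le r_0$, $r_0>0$, with the following properties.

- There is a possibly absent hard core: $v=+\infty$ for $r<\sigma$.
- The sign changes once: $v\ge0$ for $r<r_0$ and $v\le0$ for $r>r_0$.
- The attraction is not identically zero, and $v_-\le C(1+r)^{-4}$.
- The potential is bounded on $(\sigma,\infty)$ if $\sigma>0$, and away from the origin if $\sigma=0$.
- The net volume $\int v\,d^dr$ is positive, possibly infinite. In the plane a dimer is otherwise bound at every coupling (Simon, 1976).

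The Hamiltonian is defined by its quadratic form on smooth functions with compact support in $\{r_{ij}>\sigma\}$.

We use two standard facts. First, if there is no dimer, the negative spectrum of $H_3$ consists of isolated eigenvalues of finite multiplicity. This is the HVZ theorem, whose geometric proof (Cycon et al., 1987, Ch. 3) needs here only that $V_-$ is bounded and vanishes at infinity. Second, a trial function for the ground state need not be symmetric. Replacing $\Psi$ by $(\sum_P|\Psi\circ P|^2)^{1/2}$, where $P$ runs over permutations, does not raise its energy quotient.

### 2.2 Two particles

Consider the form

$$
q_g[u]=\int_\sigma^\infty\big(u'^2+gvu^2\big)r^{d-1}dr
$$

for Lipschitz functions that vanish near $r=\sigma$ and are constant at large $r$. Let $g_0$ be the largest coupling with $q_g\ge0$.

In the plane $g_0=g_2$, because a constant can be cut off logarithmically at arbitrarily small cost. In three dimensions $g_0\le g_2$, and $g_0$ is the coupling at which the scattering length first becomes negative.

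Let $f_g$ be the zero-energy solution that tends to one at infinity with $r^{d-1}f_g'\to0$. It obeys

$$
r^{d-1}f_g'(r)=-g\int_r^\infty vf_g\,s^{d-1}ds,\qquad
f_g(r)=1+g\int_r^\infty k(r,s)\,v f_g\,ds, \tag{2}
$$

where $0\le k(r,s)=s^{d-1}\int_r^st^{1-d}dt\le (s/r)(s-r)$. This Volterra equation has a unique solution, which depends continuously on $g$.

**Lemma 1.** *One has $0<g_0<\infty$. The function $f=f_{g_0}$ is positive and nondecreasing for $r>\sigma$, and $f(\sigma)=0$ if $\sigma>0$.*

*Proof.* If $f_g>0$ on $[r_1,\infty)$, integration by parts gives

$$
\int_{r_1}^\infty\big(u'^2+gvu^2\big)r^{d-1}dr=\int_{r_1}^\infty f_g^2\,[(u/f_g)']^2r^{d-1}dr-r_1^{d-1}\frac{f_g'(r_1)}{f_g(r_1)}u(r_1)^2 .
$$

Hence $q_g\ge0$ under either of two conditions:

- (a) $\sigma>0$ and $f_g>0$ on $[\sigma,\infty)$;
- (b) for some $r_1\in(\sigma,r_0]$, $f_g>0$ on $[r_1,\infty)$ and $f_g'(r_1)<0$.

For small $g$ one of them holds, by Eq. (2) and the positive net volume. Thus $g_0>0$, while $g_0<\infty$ because $v_-\neq0$. Both conditions are open in $g$, so neither holds at $g_0$.

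Suppose that $f$ had a zero $r_1>\sigma$. The function equal to $f$ for $r>r_1$ and to zero otherwise would minimize the nonnegative form $q_{g_0}$. It would then solve the differential equation, which its kink forbids. So $f>0$.

The failure of (a) now gives $f(\sigma)=0$, and the failure of (b) gives $f'\ge0$ up to $r_0$. Beyond $r_0$, Eq. (2) gives $f'\ge0$. ∎

We extend $f$ by zero into the hard core, so that $0\le f\le1$.

### 2.3 Three particles

Let $a,b,c$ be the sides of the triangle formed by the particles, and $\alpha,\beta,\gamma$ the opposite angles. Put

$$
F=f(a)f(b)f(c),\qquad w=f'/f .
$$

In $H_3F$ the terms containing $\Delta f$ cancel the potential. The cross terms leave $H_3F=-UF$, with

$$
U=w(a)w(b)\cos\gamma+w(b)w(c)\cos\alpha+w(c)w(a)\cos\beta . \tag{3}
$$

For $\Psi=F\Phi$, an integration by parts then gives

$$
Q[\Phi]:=\langle\Psi,H_3\Psi\rangle=\int F^2\big(T[\Phi]-U\Phi^2\big),\qquad T[\Phi]=\frac12\sum_i|\nabla_i\Phi|^2 . \tag{4}
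$$

Here $\Phi$ is real, Lipschitz and compactly supported. It need not vanish at a hard core, since $F$ does. If $\sigma=0$, its support should avoid the coincidence points. Equation (4) holds for any positive zero-energy solution $f$.

The mechanism of binding can be read off from Eq. (3). With $G=f^2$, the first term contributes

$$
F^2w(a)w(b)\cos\gamma=\tfrac14\,G'(a)G'(b)G(c)\cos\gamma . \tag{5}
$$

For a narrow well next to a core of diameter $R$, the function $G'$ is a sharp peak of unit area. Equation (5) is then a short-range potential in the two variables $a-R$ and $b-R$, and it is attractive whenever $\gamma$ is acute. Since any attraction binds in two variables, one expects a trimer.

Strictly on a line, a particle touching two others has $\gamma=\pi$, and this term is repulsive. The mechanism therefore needs a second dimension.

## 3. Hard disks with a narrow well

We begin with the case in which all constants are easily followed.

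**Theorem 1.** *Let $d=2$. Let $v$ consist of a hard core of diameter $R$ and a bounded attractive well of any shape inside $R\le r\le R+\ell$. If $\ell\le10^{-9}R$, then at the dimer threshold $g=g_2$*

$$
E_3<-10^{-14}\,\frac{\hbar^2}{m\ell^2}.
$$

*In particular $g_3<g_2$. For a square well, $g_3<(1-7\times10^{-9})\,g_2$.*

### 3.1 Trial state

Set $\ell=1$, so that $R\ge10^9$. By Lemma 1, $G$ rises from $0$ to $1$ on $[R,R+1]$ and equals $1$ beyond.

We use the coordinates $a=R+x$, $b=R+y$ and $\gamma$, with $x,y\ge0$. Up to a constant, the volume element is $ab\,dx\,dy\,d\gamma$. In terms of the vectors $\mathbf a,\mathbf b$ pointing from one particle to the other two, $T=|\nabla_{\mathbf a}\Phi|^2+|\nabla_{\mathbf b}\Phi|^2+\nabla_{\mathbf a}\Phi\cdot\nabla_{\mathbf b}\Phi$. In polar coordinates this becomes

$$
ab\,T=ab\,(\Phi_x^2+\Phi_y^2+\Phi_x\Phi_y\cos\gamma)+\Big(\frac ab+\frac ba-\cos\gamma\Big)\Phi_\gamma^2-(a\Phi_x+b\Phi_y)\Phi_\gamma\sin\gamma . \tag{6}
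$$

We take $\Phi=\chi(s)\xi(\gamma)$ with $s=\sqrt{x^2+y^2}$ and

$$
\chi(s)=\min\Big\{1,\tfrac1{16}\ln\frac Ls\Big\}\quad(s\le L),\qquad L=\sqrt2\,e^{16}<1.257\times10^7,
$$

$$
\xi(\gamma)=\sqrt{40}\,\sin\big(20\pi(\gamma-1.05)\big)\quad(1.05\le\gamma\le1.10).
$$

Both functions vanish outside these ranges, and $\chi=1$ for $s\le\sqrt2$. We shall need

$$
\int\xi^2d\gamma=1,\qquad \int\xi'^2d\gamma=400\pi^2,\qquad \iint\chi^2\,dx\,dy\le\frac{\pi L^2}{2048},\qquad \frac LR<0.0126 .
$$

By the symmetry of $\xi^2$, the number $\kappa=\int\xi^2\cos\gamma\,d\gamma$ lies between $\cos(1.075)\cos(0.025)$ and $\cos(1.075)$. Hence $0.475<\kappa<0.476$.

On the support of $\Phi$ the third pair does not interact, because

$$
c^2=(a-b)^2+4ab\sin^2(\gamma/2)\ge 4R^2\sin^2(0.525)>(1.002R)^2 .
$$

Thus $G(c)=1$ and $w(c)=0$.

### 3.2 Energy

Since $\chi=1$ on the unit square and $ab\ge R^2$, Eq. (5) gives

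$$
\int F^2U\Phi^2\ge\frac{\kappa}{4}R^2>0.1187R^2 .
$$

This bound does not depend on the shape of the well.

For the kinetic energy we first use $F^2T\le T$ and then integrate the three terms of Eq. (6). The first is at most

$$
\frac{R^2}{256}\int_{\sqrt2}^L\Big(1+\frac sR\Big)^2\frac{ds}s\int_0^{\pi/2}(1+\kappa\sin\varphi\cos\varphi)\,d\varphi
\le\frac{16.03}{256}\,\frac{\pi+\kappa}2R^2<0.1133R^2 .
$$

In the second, $a/b+b/a-\cos\gamma\le2+(L/R)^2-\cos1.1<1.55$. It is therefore at most

$$
1.55\cdot400\pi^2\cdot\frac{\pi L^2}{2048}<0.0015R^2 .
$$

After an integration by parts in $\gamma$, the third equals $\frac\kappa2\iint\chi(a\chi_x+b\chi_y)\,dx\,dy$. This is not positive, because $\chi$ decreases in $x$ and in $y$.

Altogether,

$$
Q[\Phi]<-0.0039R^2,\qquad \|\Psi\|^2\le (R+L)^2\frac{\pi L^2}{2048}<2.5\times10^{11}R^2 ,
$$

so that $E_3<-10^{-14}$. The energy of this state is continuous in $g$, hence $g_3<g_2$.

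For the square well $v=-1$, the test function $\sin(\pi x/2)$ gives $g_2\le\pi^2/4$; see Eq. (13) below. Lowering $g$ to $(1-\eta)g_2$ raises $Q$ by at most

$$
2\eta g_2(R+1)(R+L)\int_0^L\chi(y)^2dy\le 2\eta g_2(R+1)(R+L)\frac{2L}{256}<5\times10^5\,\eta R^2 .
$$

The energy remains negative for $\eta=7\times10^{-9}$. ∎

For the square well one also has $E_3\ge-3g_2\ge-3\pi^2/(4\ell^2)$. The trimer energy thus diverges as $-\ell^{-2}$ when the well is narrowed at fixed $R$, although no dimer is bound at any stage.

## 4. General core-plus-well potentials

### 4.1 A criterion based on the two-body solution

Neither the hard core nor the finite range is essential. It is enough that $f$ rises appreciably within a thin shell.

**Theorem 2.** *For each $p\in(0,1]$ there is $\delta_p>0$ with the following property. Let $d=2$ or $3$, let $v$ be barrier-free and let $g=g_0$. Suppose that*

$$
f(R+\ell)^2-f(R)^2\ge p\qquad\text{for some }\ 0<\ell\le\delta_pR .
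$$

*Then there is no dimer, but there are at least $\delta_pR/\ell$ bosonic trimer states with zero angular momentum and energy at most $-\delta_p/\ell^2$.*

*Proof.* Set $\ell=1$. For functions of $a,b,c$, the volume element is $J\,da\,db\,dc$ with $J\propto abc\,\mathcal A^{d-3}$, where $\mathcal A$ is the area of the triangle. Moreover,

$$
T=\Phi_a^2+\Phi_b^2+\Phi_c^2+\Phi_a\Phi_b\cos\gamma+\Phi_b\Phi_c\cos\alpha+\Phi_c\Phi_a\cos\beta\le2(\Phi_a^2+\Phi_b^2+\Phi_c^2).
$$

Normalize $J(R,R,R)=1$. By continuity and scaling, there is an absolute constant $\delta\in(0,\frac12)$ such that on the cube $|a-R|,|b-R|,|c-R|\le\delta R$ all three cosines are at least $\frac13$ and $\frac12\le J\le2$.

Put $\Lambda=1344/p^3$ and $L=2e^\Lambda$, and let $s^2=(a-R)^2+(b-R)^2$. Define

$$
\chi(s)=\min\{1,\Lambda^{-1}\ln(L/s)\}\quad(s\le L),
$$

$$
\xi_k(c)=\sqrt{2/L}\,\sin\frac{\pi(c-R-kL)}L\quad\big(kL\le c-R\le(k+1)L\big),
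$$

both extended by zero. For $1\le k\le\lfloor\delta R/L\rfloor-1$, the functions $\Phi_k=\chi\xi_k$ are supported in the cube.

Over the whole $(a,b)$ plane, $\iint|\nabla\chi|^2=2\pi/\Lambda$ and $\iint\chi^2\le\pi L^2/(2\Lambda^2)$. Therefore

$$
\int F^2T[\Phi_k]\le4\Big(\frac{2\pi}\Lambda+\frac{\pi^3}{2\Lambda^2}\Big)\le\frac{28}\Lambda=\frac{p^3}{48}.
$$

On the cube all three terms of $U$ are nonnegative, and we keep only the first. We have $\chi=1$ for $a,b\in[R,R+1]$, and $G(c)\ge p$ on the support. Equation (5) gives

$$
\int F^2U\Phi_k^2\ge\frac12\cdot\frac13\cdot\frac{p^3}4=\frac{p^3}{24}.
$$

Hence $Q[\Phi_k]\le-p^3/48$, while $\|F\Phi_k\|^2\le L^2$.

Each $\Phi_k$ is symmetric in $a$ and $b$, and $c$ is strictly the longest side wherever $\Phi_k\neq0$. Its three images under particle permutations therefore do not overlap. Functions with different $k$ do not overlap either. The symmetrized states thus span a space on which $H_3\le-p^3/(48L^2)$. The min-max principle gives the claim with $\delta_p=\min\{\delta/(4L),\,p^3/(48L^2)\}$. ∎

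### 4.2 Square-core, Morse and Mie potentials

We now measure lengths in units of the width of the well and let the core grow. Consider barrier-free potentials $v_R$ with $r_0=R$. Assume that, with a constant $C$ and an interval $I\subset(0,\infty)$ independent of $R$,

$$
\begin{aligned}
v_R(R+x)&\ge-C(1+x)^{-4}&&(x>0),\\
v_R(R+x)&\le-1/C&&(x\in I),\\
v_R(r)&\ge1/C&&(r\le R-1).
\end{aligned}\tag{7}
$$

For large $R$ these conditions hold in the following cases.

- *Square core and square well:* $v_R=v_0\in(0,\infty]$ for $r<R$, $v_R=-1$ for $R<r<R+1$, and zero beyond.
- *Morse:* $v_R=e^{-2(r-R)}-e^{-(r-R)}$.
- *Mie:* $v_R=(R/r)^{2n}-(R/r)^n$ with $R=n$. Here one uses $(1+x/n)^{-n}\le(1+x/4)^{-4}$ for $x>0$, $n\ge4$, and $(1+x/n)^{-n}\ge e$ for $-n<x\le-1$.

**Theorem 3.** *Under conditions (7), in $d=2$ or $3$, there are $\eta>0$ and $R_*$ such that the following holds for all $R\ge R_*$. For every $g\in[(1-\eta)g_0,g_0]$ there is no dimer, and there are at least $\eta R$ trimers with energy at most $-\eta$. In particular,*

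$$
\limsup_{R\to\infty}\,g_3/g_2<1 .
$$

*Proof.* The constants $C_j$ below do not depend on $R$. A fixed test function supported in $R+I$ shows that $g_0\le C_1$. Also,

$$
\int_R^\infty (v_R)_-\,r^{d-1}dr\le C_2R^{d-1}.
$$

We use Eq. (2) together with $0\le f\le1$ and $f'\ge0$. First,

$$
0\le f'(r)\le C_3\qquad(r\ge R/2). \tag{8}
$$

Next, let $2\le M\le R/2$. If $R-M$ lies outside the hard core, the inequality $f'(R-M)\ge0$ gives

$$
f(R-M)\,\frac{M-1}{C}\Big(\frac R2\Big)^{d-1}\le\int_{R-M}^Rv_Rf\,r^{d-1}dr\le C_2R^{d-1}.
$$

So $f(R-M)\le C_4/M$, which is trivially true inside the hard core as well. Finally,

$$
1-f(R+M)\le C_1C\int_M^\infty\frac{x(1+x)}{(1+x)^4}\,dx\le\frac{C_5}M .
$$

We may therefore fix $M$ such that $f(R+M)^2-f(R-M)^2\ge\frac12$ for all large $R$. The construction in Theorem 2 applies to this shell, with $p=\frac12$ and $\ell=2M$.

It yields a number of non-overlapping states $F\Phi_k$ proportional to $R$. Their norms are at most $C_6$, and $Q[\Phi_k]\le-1/C_6$. By Eq. (8), their gradients are bounded on supports of bounded volume, so their kinetic energies obey $K_k\le C_7$.

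At the coupling $g=tg_0$, the energy form of such a state equals

$$
tQ[\Phi_k]+(1-t)K_k .
$$

This is at most $-1/(2C_6)$ when $1-t$ is below a constant independent of $R$. The min-max principle and $g_0\le g_2$ complete the proof. ∎

In the plane, Theorem 3 provides smooth Borromean potentials with a single minimum and no barrier. In three dimensions, it shows that the Morse ratio $g_3/g_2$ stays below one in the limit of a wide core.

### 4.3 Quasi-one- and quasi-two-dimensional traps

The trimers of Theorem 3 survive transverse confinement. Take $d=3$ and add the trap $\frac12\omega_\perp^2\sum_i|\Pi\mathbf r_i|^2$, where $\Pi$ projects on $\nu=1$ or $2$ directions. The two-body continuum then starts at $\nu\omega_\perp/2$.

At $g=g_0$, the positive function $\psi=f(r)e^{-\omega_\perp|\Pi\mathbf r|^2/4}$ satisfies

$$
\Big(-\Delta+\frac{\omega_\perp^2}4|\Pi\mathbf r|^2+V-\frac{\nu\omega_\perp}2\Big)\psi=\omega_\perp w(r)\frac{|\Pi\mathbf r|^2}r\,\psi\ge0 .
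$$

The ground-state substitution shows that confinement induces no dimer at $g_0$. Since the form is affine in $g$, there is none for $g<g_0$ either. The three-body continuum therefore starts at $\nu\omega_\perp>0$.

On the supports of our trial states, the trap adds at most $\omega_\perp^2(a^2+b^2+c^2)/6\le2\omega_\perp^2R^2$ to the relative energy. All the states counted in Theorem 3 thus remain Borromean if $\omega_\perp R\le\sqrt{\eta/2}$.

## 5. Coinciding thresholds for wide wells

We return to the plane and show that the absence of Borromean states observed numerically is exact for a broad class of potentials. No bound on the height of the core is required.

**Theorem 4.** *Let $d=2$, and let $V$ be barrier-free and nonincreasing for $r<r_0$. Suppose that*

$$
V(r)\ge-\frac{20\hbar^2}{mr^2}\qquad\text{for all }r .
$$

*If $E_2\ge0$, then $E_3\ge0$.*

### 5.1 The two-body solution

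It suffices to treat a hard core, $\sigma>0$. Indeed, if $\sigma=0$, any given test function vanishes at sufficiently small pair distances. Inserting a hard core there preserves its energy and all the hypotheses.

In this section, $f$ denotes the zero-energy solution with $f(\sigma)=0$ and $f'(\sigma)=1$. It has no further zero, since $E_2\ge0$ and the kink argument of Lemma 1 applies.

The function $rf'$ is nondecreasing for $r<r_0$ and nonincreasing for $r>r_0$. If it became negative, $f$ would decrease at least logarithmically and reach zero. Hence $w\ge0$.

Define $h=w/r$ and $\theta=rw$. The radial equation reads

$$
rh'=V-B,\quad B:=2h+r^2h^2,\qquad\text{or equivalently}\qquad r\theta'=r^2V-\theta^2 . \tag{9}
$$

We claim that $h$ is nonincreasing. This is clear for $r>r_0$. Suppose that $B(r_1)<V(r_1)$ at some $r_1<r_0$. Since $B\to\infty$ as $r\to\sigma$, there is a largest $r_2<r_1$ with $B(r_2)=V(r_1)$.

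On $(r_2,r_1)$ we have $B<V(r_1)\le V$. So $h$, and with it $B$, increases there. This gives $B(r_1)\ge V(r_1)$, a contradiction.

### 5.2 Two inequalities for triangles

Write $h_a=h(a)$, $\theta_a=a^2h_a$, and so on. Let

$$
\Theta=\theta_a+\theta_b+\theta_c,\qquad \Sigma=\theta_a^2+\theta_b^2+\theta_c^2,\qquad Y=2(a^2+b^2+c^2)\,U .
$$

The law of cosines turns Eq. (3) into

$$
Y=\sum_{\rm cyc}h_ah_b\big[(a^2+b^2)^2-c^4\big].
$$

**Lemma 2.** *For every triangle,*

$$
Y\le\Theta^2,\qquad Y\le2(\Theta^2-\Sigma). \tag{10}
$$

*Proof.* Order the sides as $a\le b\le c$, so that $h_a\ge h_b\ge h_c\ge0$. Expanding gives an expression of Schur type,

$$
\Theta^2-Y=a^4(h_a-h_b)(h_a-h_c)+(h_b-h_c)\big[c^4(h_a-h_c)-b^4(h_a-h_b)\big].
$$

Both terms are nonnegative.

For the second inequality, put $D_c=c^4-(a^2-b^2)^2$ and define $D_a,D_b$ cyclically. Then

$$
2(\Theta^2-\Sigma)-Y=h_ah_bD_c+h_bh_cD_a+h_ch_aD_b .
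$$

Here $D_c\ge0$, and

$$
D_a=(a^2+b^2-c^2)(a^2+c^2-b^2),\qquad D_b=(a^2+b^2-c^2)(b^2+c^2-a^2).
$$

If $a^2+b^2\ge c^2$, all three terms are nonnegative. Otherwise $D_a,D_b\le0$. Since $h_ah_b$ is the largest of the three products, the sum is then at least $h_ah_b(D_a+D_b+D_c)$. By Heron's formula this equals $16h_ah_b\mathcal A^2\ge0$. ∎

### 5.3 Hyperradial motion

The relative motion takes place in four dimensions, with hyperradius $\rho^2=(a^2+b^2+c^2)/3$. Let a dot denote the derivative with respect to $t=\ln\rho$ at fixed hyperangles $\Omega$. Dropping the hyperangular kinetic energy in Eq. (4) leaves

$$
Q[\Phi]\ge\frac12\int d\Omega\int dt\;\mu\Big(\dot\Phi^2-\frac Y3\Phi^2\Big),\qquad \mu=\rho^2F^2,\quad\dot\mu=2(1+\Theta)\mu .
$$

For any locally Lipschitz function $z(t)$, expanding $\int\mu(\dot\Phi+z\Phi)^2dt\ge0$ gives

$$
\int\mu\dot\Phi^2dt\ge\int\mu\big[\dot z+2(1+\Theta)z-z^2\big]\Phi^2dt .
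$$

It therefore suffices to find $z$ with

$$
\dot z+2(1+\Theta)z-z^2\ge Y/3 . \tag{11}
$$

We choose

$$
z=\sqrt{4+\lambda^2\Theta^2},\qquad\lambda=\tfrac27 .
$$

Then $z'=dz/d\Theta=\lambda^2\Theta/z$ lies in $[0,\lambda]$.

Equation (9) and the hypothesis on $V$ give $\dot\Theta\ge-60-\Sigma$. Using the second and then the first inequality of Eq. (10), we obtain

$$
\frac Y3-\dot z\le60z'+z'\Theta^2+\Big(\frac13-\frac{z'}2\Big)Y\le\frac{\Theta^2}3+z'\Big(60+\frac{\Theta^2}2\Big).
$$

Moreover, $2z-z^2\ge-\lambda^2\Theta^2$. Thus Eq. (11) follows from

$$
2\Theta z-\Big(\lambda^2+\frac13\Big)\Theta^2-\frac{\lambda^2\Theta}z\Big(60+\frac{\Theta^2}2\Big)\ge0 .
$$

This is trivial for $\Theta=0$. For $\Theta>0$, multiplication by $z/\Theta$ turns it into

$$
8-60\lambda^2+\frac32\lambda^2\Theta^2-\Big(\lambda+\frac1{3\lambda}\Big)\lambda\Theta z\ge0 . \tag{12}
$$

Now $\lambda+1/(3\lambda)=61/42<3/2$, and

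$$
\lambda\Theta z\le\tfrac12(\lambda^2\Theta^2+z^2)=\lambda^2\Theta^2+2 .
$$

The left side of Eq. (12) is therefore at least $5-60\lambda^2=5/49>0$. This proves Theorem 4. ∎

### 5.4 Square wells and the Lennard-Jones potential

To conclude that $g_3=g_2$, we only need to verify the bound on $V$ at $g=g_2$.

*Square well.* Let $v=-1$ on $(R_s,R_l)$, with any monotone core inside $R_s$. Put $\ell=R_l-R_s$ and $\tau=R_s/\ell$. Take the test function that vanishes in the core, equals $\sin[\pi(r-R_s)/2\ell]$ in the well, and equals one outside. It gives

$$
g_2\le\frac{\pi^2}{4\ell^2}\,\frac{\tau+\frac12-2/\pi^2}{\tau+\frac12+2/\pi^2}. \tag{13}
$$

The resulting bound on $g_2R_l^2=g_2\ell^2(1+\tau)^2$ increases with $\tau$ and is below $19$ at $\tau=2$. Hence $g_3=g_2$ whenever $R_l\ge\frac32R_s$.

*Lennard-Jones potential.* For $v=r^{-12}-r^{-6}$, take $u=\max(1-r^{-4},0)$. One finds $\int u'^2r\,dr=2$ and $\int vu^2r\,dr=-89/1260$, so $g_2<29$. Since $r^2v_-<1/3$, we have $r^2V>-10$ at threshold. Hence $g_3=g_2$, which proves the numerical finding of Cabral and Bruch (1979).

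## 6. Summary and future perspectives

An outer barrier is not necessary for Borromean binding of three identical bosons in the plane. A particle that touches two others at an acute angle produces a three-body attraction. For a narrow well, this attraction acts in two effective dimensions and binds. For a wide well next to a monotone core, it is outweighed by the hyperradial kinetic energy and the thresholds coincide. Both behaviors occur within the family of square wells and within the family of Mie potentials.

*Size of the effect.* Our existence results need very narrow wells, because the trial states extend over a length that is exponentially large in the inverse strength of the three-body attraction. They establish a matter of principle, and we do not claim that the effect is observable with ordinary atoms. The constants are not optimal. For hard disks with a square well, the range $10^{-9}<\ell/R<1/2$ remains undecided.

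*More particles.* Separating trimers gives $E_N\le\lfloor N/3\rfloor E_3$, so the potentials of Theorems 1 and 3 also produce a negative bulk energy per particle before a dimer forms. Whether the coincidence of thresholds in Theorem 4 extends to every $N$ is an open question.
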